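\documentclass[11pt, leqno, twoside]{article}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=4.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Bi-Sobolev homeomorphisms with derivatives of low rank\\ by splitting one eigenvalue at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every bounded open set $\Om\subset\R^n$ and all $1\leq m_1,m_2\leq n-2$, Oliva constructed a bi-Sobolev homeomorphism $f$ of $\Om$ which is the gradient of a convex function, fixes the boundary, and satisfies $\rank Df=m_1$ and $\rank Df^{-1}=m_2$ almost everywhere. We give a short, self-contained proof of this theorem. It repeats one operation, which doubles or halves a single eigenvalue and has the same form for a map and for its inverse. The proof also reaches the critical exponents: $Df$ is in weak $L^p$ for $p=\min\{m_1+1,n-m_2\}$, and $Df^{-1}$ is in weak $L^q$ for $q=\min\{m_2+1,n-m_1\}$.
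\end{abstract}

\section{Introduction}\label{sect: introduction}

In this paper we give a simple proof of a theorem of Oliva \cite[Th.~1]{Oliva16}: the ranks of $Df$ and $Df^{-1}$, for a bi-Sobolev homeomorphism $f$ of a bounded open set of $\R^n$, can be any two numbers between $1$ and $n-2$, with the best possible range of Sobolev exponents.

Hencl \cite{Hencl11} constructed homeomorphisms in $W^{1,r}$, $r<n$, whose Jacobian vanishes almost everywhere. Examples with a Sobolev inverse were then found by D'Onofrio, Hencl and Schiattarella \cite{DoHeSc14}, and \v{C}ern\'y \cite{Cerny15} made minors of lower order vanish as well. The work closest to ours can be divided into two groups.
\begin{itemize}
\item Faraco, Mora-Corral and Oliva \cite{FaMoOl16} used the staircase laminates of Faraco \cite{Faraco03} and convex integration \cite{MuSv03,AsFaSz08} to obtain a homeomorphism $f=\nabla u$, with $u$ convex, such that $\rank Df<m$ and $Df$ is in weak $L^m$. A similar example is due to Liu and Mal\'y \cite{LiMa16}. Oliva \cite{Oliva16} gained control of $Df^{-1}$ by introducing the inverse of a laminate. His proof moves mass among three families of sets of matrices by means of five lemmas on laminates, and bounds that mass through a coupled system of recursive inequalities.
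\item Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX24} developed a general theory of staircase laminates, which gives a simpler construction of Sobolev maps with derivative of low rank. It was extended in \cite{BKMSV26} to constructions confined to an open set of matrices. To our knowledge this theory has not been applied to a homeomorphism and its inverse together, and we know of no proof of Oliva's theorem other than the original one.
\end{itemize}

We use no staircase. At every stage and at every point we select one eigenvalue of the derivative, and split it into its double and its half. Counting from the largest, we select eigenvalue number $m_1+1$ if the determinant is at most $1$, and eigenvalue number $n-m_2$ otherwise. Three observations then give the theorem. First, the inverse maps obey the same rule with $m_1$ and $m_2$ interchanged, so they need no estimates of their own. Second, the selected eigenvalue is controlled by the minors of order $\min\{m_1+1,n-m_2\}$, so Doob's maximal inequality gives the integrability. Third, the determinant tends to zero almost everywhere. Hence, from some stage on, the $m_1$ largest eigenvalues are not the ones being split, while the next one is driven to zero.

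\begin{thm}\label{th: main}
Fix a non-empty bounded open set $\Om\subset\R^n$, integers $1\leq m_1,m_2\leq n-2$, and numbers $\ve>0$, $\alpha\in(0,1)$. Put
\[
p=\min\{m_1+1,n-m_2\},\qquad q=\min\{m_2+1,n-m_1\}.
\]
There is a convex function $u\in C^1(\R^n)$ such that $f=\nabla u$ is a homeomorphism of $\R^n$, $f(\Om)=\Om$, both $f$ and $f^{-1}$ belong to $W^{1,1}(\Om,\R^n)$, and:
\begin{enumerate}[i)]
\item $f=\id$ outside $\Om$, and in particular on $\partial\Om$.
\item The norms of $f-\id$ and $f^{-1}-\id$ in $C^\alpha(\overline\Om)$ are less than $\ve$.
\item Almost everywhere in $\Om$, $Df$ has rank $m_1$ and $Df^{-1}$ has rank $m_2$.
\item For all $t>0$, with a constant $C$ depending only on $n$,
\[
|\{x\in\Om:|Df(x)|>t\}|\leq C|\Om|\,t^{-p},\qquad
|\{y\in\Om:|Df^{-1}(y)|>t\}|\leq C|\Om|\,t^{-q}.
\]
Consequently, $Df\in L^r(\Om)$ for all $r<p$ and $Df^{-1}\in L^s(\Om)$ for all $s<q$.
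\end{enumerate}
\end{thm}

The numbers $p$ and $q$ are those called $m_1'+1$ and $m_2'+1$ in \cite{Oliva16}. Thus Theorem \ref{th: main} contains the whole of \cite[Th.~1]{Oliva16}, and adds the two weak-type bounds. The exponents cannot be increased, by \cite[Th.~4]{Oliva16}; we neither use nor reprove that fact.

Several of our ingredients are borrowed. Realizing a rank-one splitting by a localized plane wave is the basic device of convex integration \cite{MuSv03,AsFaSz08}, and splittings that double an entry occur in \cite{KMSX24}. Keeping the derivative positive definite in order to obtain homeomorphisms is taken from \cite{FaMoOl16}. The idea of following a splitting through the inversion, with weights given by the determinant, is that of \cite{Oliva16}. The link between laminates and martingales is well known; see \cite{BoSzVo13,BaOs13,Cassese25}. What is new here, as far as we know, is the rule that selects the eigenvalue and the short argument that it permits.

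Section \ref{sect: notation} fixes the notation and states the textbook facts on which the proof rests. Section \ref{sect: three} illustrates the rule in dimension three. Section \ref{sect: proof} contains the complete proof, which consists of two lemmas and treats all $m_1,m_2$ at once.

\section{General notation and classical facts}\label{sect: notation}

The eigenvalues of a symmetric $n\times n$ matrix $A$ are listed in \emph{decreasing} order, $\lambda_1(A)\geq\dots\geq\lambda_n(A)$, and $|A|$ is the operator norm. Positive definite matrices are always understood to be symmetric, and $A\leq B$ means that $B-A$ is positive semidefinite. By the min-max principle, $|\lambda_i(A)-\lambda_i(B)|\leq|A-B|$, and $A\leq B$ implies $\lambda_i(A)\leq\lambda_i(B)$. For positive definite matrices, $A\leq B$ also implies $B^{-1}\leq A^{-1}$.

The Lebesgue measure of a set $E$ is $|E|$. All maps are defined on the whole of $\R^n$, and their norms are taken there. The norm $\|\varphi\|_{C^\alpha}$ is the sum of $\|\varphi\|_\infty$ and the H\"older seminorm, so
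\begin{equation}\label{eq: interpolation}
\|\varphi\|_{C^\alpha}\leq\|\varphi\|_\infty+(2\|\varphi\|_\infty)^{1-\alpha}(\Lip\varphi)^\alpha .
\end{equation}

We work with the class of maps
\[
\cD=\{f=\id+\nabla w:\ w\in C_c^\infty(\Om),\ Df\text{ is positive definite everywhere}\}.
\]
For such an $f$ and any $y\in\R^n$, the function $\frac12|x|^2+w(x)-x\cdot y$ is strictly convex and coercive, so it has exactly one critical point. Hence $f$ is bijective, and therefore a smooth diffeomorphism of $\R^n$. As it fixes each point outside $\Om$, it maps $\Om$ onto $\Om$.

A \emph{partition} is a finite family of disjoint non-empty open subsets of $\Om$, called \emph{cells}, that cover $\Om$ up to a null set. It \emph{refines} another partition if each of its cells lies in a cell of the other. We shall use the following two facts.

\begin{itemize}
\item[(F1)] \emph{Minors are null Lagrangians} \cite{Dacorogna08}. Let $U$ be a bounded open set, and let $f,\tilde f:\R^n\to\R^n$ be smooth maps that agree in $U$ outside a compact subset of $U$. Then $\int_U\Phi(D\tilde f)=\int_U\Phi(Df)$ for every linear combination $\Phi$ of minors.
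\item[(F2)] \emph{Doob's theorems} \cite[Chs.~11 and 14]{Williams91}. A non-negative martingale $(Z_k)_{k\geq0}$ on $\Om$, with normalized Lebesgue measure, converges a.e.\ to a finite limit, and $|\{\sup_kZ_k>t\}|\leq t^{-1}\int_\Om Z_0$ for all $t>0$.
\end{itemize}

\section{The laminate in dimension three}\label{sect: three}

This section is only an illustration, and nothing in it is used later. Let $n=3$ and $m_1=m_2=1$, so that the rule always selects the middle eigenvalue. Starting from the identity matrix, we repeat the rank-one splitting
\[
\diag(a,b,c)=\tfrac13\diag(a,2b,c)+\tfrac23\diag(a,b/2,c),\qquad a\geq b\geq c,
\]
and its analogues for the other orderings of the entries. If the weights are read as probabilities, this defines a random sequence of diagonal matrices whose principal minors are positive martingales.

In particular, the entries converge. The middle one changes by at least half of its size at each stage, so it tends to $0$. The largest one never decreases. Hence the limit has rank one. Moreover, for $t\geq1$ the largest entry can reach $2t$ only after two entries have been at least $t$ at the same time. Doob's inequality for $ab+bc+ca$ shows that this has probability at most $3t^{-2}$, which is the weak $L^2$ bound.

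To pass to the inverse laminate \cite[Sect.~4]{Oliva16}, one inverts the matrices and multiplies each weight by the ratio of the determinants. The weights $\frac13,\frac23$ become $\frac23,\frac13$. So the middle entry $1/b$ of the inverse is halved with probability $\frac23$ and doubled with probability $\frac13$, which is the rule we started with.

\section{Proof of Theorem \ref{th: main}}\label{sect: proof}

We begin by stating the rule in a way that tolerates small errors.

\begin{defn}\label{de: successor}
Let $A,B$ be positive definite, $\theta\in[\frac12,2]$ and $\delta>0$. An index $j$ is \emph{admissible} for $A$ if
\[
j=m_1+1\ \text{ and }\ \det A<2,\qquad\text{or}\qquad j=n-m_2\ \text{ and }\ \det A>\tfrac12 .
\]
We call $B$ a \emph{$(\theta,\delta)$-successor of $A$ of type $(m_1,m_2)$} if, for some admissible $j$, the eigenvalues of $B$, taken in a suitable order, differ from
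\[
\lambda_1(A),\ \dots,\ \lambda_{j-1}(A),\ \theta\lambda_j(A),\ \lambda_{j+1}(A),\ \dots,\ \lambda_n(A)
\]
by factors in $[e^{-\delta},e^{\delta}]$.
\end{defn}

We have $\lambda_{n+1-j}(A^{-1})=1/\lambda_j(A)$, and the map $j\mapsto n+1-j$ sends $m_1+1$ to $n-m_1$ and $n-m_2$ to $m_2+1$. Therefore,
\begin{equation}\label{eq: duality}
\begin{split}
&\text{if $B$ is a $(\theta,\delta)$-successor of $A$ of type $(m_1,m_2)$,}\\
&\text{then $B^{-1}$ is a $(1/\theta,\delta)$-successor of $A^{-1}$ of type $(m_2,m_1)$.}
\end{split}
\end{equation}

\begin{defn}\label{de: step}
Let $f,\tilde f:\R^n\to\R^n$ be smooth maps with positive definite derivatives, and let $\cP$ be a partition. The pair $(f,\tilde f)$ is a \emph{$\delta$-step of type $(m_1,m_2)$ over $\cP$} if there is a continuous function $\theta:\Om\to[\frac12,2]$ such that, for all $U\in\cP$ and $x,x'\in U$:
\begin{enumerate}[a)]
\item $\tilde f=f$ in $U$ outside a compact subset of $U$,
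\item $Df(x)\leq e^{\delta}Df(x')$,
\item $D\tilde f(x)$ is a $(\theta(x),\delta)$-successor of $Df(x')$ of type $(m_1,m_2)$,
\item the set $E=\{z\in\Om:\theta(z)\notin\{\frac12,2\}\}$ has measure at most $\delta$.
\end{enumerate}
\end{defn}

The first lemma shows that a step can always be taken, for a map and its inverse at the same time.

\begin{lem}\label{le: step}
Let $f\in\cD$, let $\cQ$ be a partition and let $\delta>0$. There are a map $\tilde f\in\cD$ and a partition $\cP$ refining $\cQ$ such that:
\begin{enumerate}[1)]
\item $(f,\tilde f)$ is a $\delta$-step of type $(m_1,m_2)$ over $\cP$,
\item $\tilde f(U)=f(U)$ for every $U\in\cP$,
\item $(f^{-1},\tilde f^{-1})$ is a $\delta$-step of type $(m_2,m_1)$ over $f(\cP)=\{f(U):U\in\cP\}$,
\item $\|\tilde f-f\|_{C^\alpha}<\delta$ and $\|\tilde f^{-1}-f^{-1}\|_{C^\alpha}<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $L\geq4$ such that the eigenvalues of $Df$ lie in $[4/L,L/4]$ everywhere. Fix $\rho\in(0,\frac12)$ and $\tau>0$ with
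\[
(1-\rho)^n>\max\{\tfrac12,e^{-\delta}\},\qquad 2\tau|\Om|<\delta L^{-n}.
\]
Then also $(1+\rho)^n<\min\{2,e^\delta\}$. Since $Df$ is uniformly continuous, by intersecting the cells of $\cQ$ with the open cubes of a fine grid we get a partition $\cP$ such that
\begin{equation}\label{eq: oscillation}
|Df(x)-Df(x')|\leq\rho/L\qquad\text{for } x,x'\in U\in\cP .
\end{equation}
For each $U\in\cP$, let $A_U$ be the value of $Df$ at some point of $U$, and put
\[
j_U=\begin{cases}m_1+1&\text{if }\det A_U\leq1,\\ n-m_2&\text{if }\det A_U>1.\end{cases}
\]
Let $v_U$ be a unit eigenvector of $A_U$ for the eigenvalue $s_U=\lambda_{j_U}(A_U)$. Choose $\chi_U\in C_c^\infty(U)$ with $0\leq\chi_U\leq1$ and $|\{x\in U:\chi_U(x)\neq1\}|\leq\tau|U|$.

The $1$-periodic function equal to $1$ on $(0,\frac13)$ and to $-\frac12$ on $(\frac13,1)$ has mean zero. Mollifying it and taking a primitive of mean zero twice, we find a smooth $1$-periodic function $H$ such that $-\frac12\leq H''\leq1$, and $H''\in\{-\frac12,1\}$ except on a set of measure at most $\tau$ in each period. For a large number $N$, define
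\[
w_U(x)=\frac{s_U}{N^2}\,\chi_U(x)H(Nx\cdot v_U),\qquad
\tilde f=f+\sum_{U\in\cP}\nabla w_U,
\]
\[
\theta(x)=1+\sum_{U\in\cP}\chi_U(x)H''(Nx\cdot v_U)\in[\tfrac12,2].
\]
As $N\to\infty$ with all the other choices fixed, we have, uniformly in $U$,
\begin{equation}\label{eq: wave}
\nabla w_U=O(1/N),\qquad D^2w_U=(\theta-1)s_U\,v_U\otimes v_U+O(1/N).
\end{equation}

\emph{Proof of 1).} Property a) is clear. Let $x,x'\in U\in\cP$. From \eqref{eq: oscillation} we get $Df(x)\leq(1+\rho)Df(x')$, which gives b). The matrix
\[
B=A_U+(\theta(x)-1)s_U\,v_U\otimes v_U
\]
has the eigenvalues of $A_U$, except that the one with index $j_U$ is multiplied by $\theta(x)$. In particular, they lie in $[2/L,L/2]$. By \eqref{eq: oscillation} and \eqref{eq: wave}, $|D\tilde f(x)-B|\leq2\rho/L$ once $N$ is large, independently of $x$. Hence, for all $i$,
\[
\frac{\lambda_i(D\tilde f(x))}{\lambda_i(B)}\in[1-\rho,1+\rho],\qquad
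\frac{\lambda_i(A_U)}{\lambda_i(Df(x'))}\in[1-\rho,1+\rho].
\]
The second relation gives $\frac12<\det A_U/\det Df(x')<2$, so $j_U$ is admissible for $Df(x')$. The two relations together then give c).

The first relation also shows that the eigenvalues of $D\tilde f$ lie in $[1/L,L]$ on the cells; elsewhere $D\tilde f=Df$. So $\tilde f\in\cD$, and the maps $f$, $\tilde f$ and their inverses are $L$-Lipschitz.

If $x\in E\cap U$, then $\chi_U(x)\neq1$ or $H''(Nx\cdot v_U)\notin\{-\frac12,1\}$. By the Riemann--Lebesgue lemma, a bounded periodic function of $Nx\cdot v_U$ converges weakly$^*$ to its mean. Hence $\limsup_{N\to\infty}|E|\leq2\tau|\Om|$, and for large $N$ we have $|E|\leq\delta L^{-n}$. This gives d), and also $|\tilde f(E)|\leq\delta$.

\emph{Proof of 2).} At each point, the derivative of $f+\nabla w_U$ is either $Df$ or $D\tilde f$, so this map is in $\cD$. Thus $f+\nabla w_U$ and $f$ are bijections of $\R^n$ that agree outside $U$, and they must map $U$ onto the same set. On $U$ the first of them equals $\tilde f$.

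\emph{Proof of 3).} Put $g=f^{-1}$ and $\tilde g=\tilde f^{-1}$. Since $f$ is a diffeomorphism of $\Om$, the family $f(\cP)$ is a partition. We check Definition \ref{de: step} with the function $1/(\theta\circ\tilde g)$. If $K$ is the support of $\chi_U$, then $\tilde g=g$ on $f(U)\setminus f(K)$, which is a). If $y,y'\in f(U)$, then by 2) the points $\tilde g(y)$, $g(y)$ and $g(y')$ all lie in $U$. As
\[
Dg=(Df\circ g)^{-1},\qquad D\tilde g=(D\tilde f\circ\tilde g)^{-1},
\]
b) and c) follow from the same properties of $(f,\tilde f)$ by inverting the matrices and using \eqref{eq: duality}. The exceptional set in d) is $\tilde f(E)$, which has measure at most $\delta$.

\emph{Proof of 4).} By \eqref{eq: wave}, $\|\tilde f-f\|_\infty=O(1/N)$. For $y=\tilde f(x)$ we have
\[
|\tilde g(y)-g(y)|=|g(f(x))-g(\tilde f(x))|\leq L\|\tilde f-f\|_\infty .
\]
Both $\tilde f-f$ and $\tilde g-g$ are $2L$-Lipschitz, so 4) follows from \eqref{eq: interpolation} when $N$ is large.
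\end{proof}

The second lemma gives the integrability and the rank for any sequence of steps. It makes no reference to inverse maps.

\begin{lem}\label{le: limit}
Let $1\leq m_1,m_2\leq n-2$ and $p=\min\{m_1+1,n-m_2\}$. Suppose that $f_0=\id$ and that, for each $k\geq0$, $(f_k,f_{k+1})$ is a $2^{-k}$-step of type $(m_1,m_2)$ over a partition $\cP_k$, where $\cP_{k+1}$ refines $\cP_k$. Then
\begin{equation}\label{eq: maximal}
\Bigl|\Bigl\{x\in\Om:\sup_k|Df_k(x)|>t\Bigr\}\Bigr|\leq(2e^3)^p\binom np|\Om|\,t^{-p},\qquad t>0,
\end{equation}
and $Df_k$ converges a.e.\ and in $L^1(\Om)$ to a matrix field that has rank $m_1$ a.e.
\end{lem}

\begin{proof}
Write $\delta_k=2^{-k}$, so that $\sum_k\delta_k=2$. Let $\theta_k$ be the function of Definition \ref{de: step} for the pair $(f_k,f_{k+1})$; the letters a)--d) refer to that definition. We discard the null set of points that, for some $k$, lie in no cell of $\cP_k$. Let $\E_k$ be the operator that replaces a function by its average on each cell of $\cP_k$. If $\Phi$ is a linear combination of minors, then a) and (F1) give
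\[
\E_k\E_{k+1}\Phi(Df_{k+1})=\E_k\Phi(Df_{k+1})=\E_k\Phi(Df_k).
\]
Thus $\E_k\Phi(Df_k)$ is a martingale.

\emph{Integrability.} Let $S(A)$ be the sum of the principal minors of $A$ of order $p$. This is the $p$-th elementary symmetric function of the eigenvalues, so $S(A)\geq\lambda_p(A)^p$ when $A$ is positive definite. The martingale $Z_k=\E_kS(Df_k)$ is positive and $Z_0=\binom np$. Put $Z=\sup_kZ_k\geq1$. By b), we have $\lambda_p(Df_k(x))^p\leq e^pS(Df_k(x'))$ for $x,x'$ in the same cell of $\cP_k$. Averaging in $x'$ we get $\lambda_p(Df_k)\leq eZ^{1/p}$. Every admissible index is at least $p$, so c) with $x'=x$ yields
\[
|Df_{k+1}|\leq e^{\delta_k}\max\{|Df_k|,\,2\lambda_p(Df_k)\}\leq e^{\delta_k}\max\{|Df_k|,\,2eZ^{1/p}\}.
\]
Since $|Df_0|=1$, induction gives
\[
|Df_k|\leq e^{\delta_0+\dots+\delta_{k-1}}\,2eZ^{1/p}\leq2e^3Z^{1/p},
\]
and \eqref{eq: maximal} follows from (F2).

\emph{Convergence.} Let $M_k=\E_kDf_k$. For each $v\in\R^n$ the martingale $v\cdot M_kv$ is non-negative, so by (F2) and polarization the symmetric matrices $M_k$ converge a.e. Averaging b) we get $e^{-\delta_k}M_k\leq Df_k\leq e^{\delta_k}M_k$, so $Df_k$ converges a.e.\ to the same limit. As $p\geq2$, the function $\sup_k|Df_k|$ is integrable on $\Om$ by \eqref{eq: maximal}. Hence the convergence also holds in $L^1(\Om)$.

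\emph{Rank.} By the above, d) and the Borel--Cantelli lemma, almost every $x\in\Om$ has the following two properties: $A_k=Df_k(x)$ converges to a matrix $A$, and $\theta_k=\theta_k(x)\in\{\frac12,2\}$ for all large $k$. Fix such an $x$.

By c), $\det A_{k+1}/\det A_k=\theta_k+o(1)$, which does not tend to $1$. Therefore $\det A=0$. So there is a $k_0$ such that, for $k\geq k_0$, the only admissible index for $A_k$ is $m_1+1$. For these $k$, property c) and the boundedness of $(A_k)$ give
\[
\tr A_{k+1}-\tr A_k=(\theta_k-1)\lambda_{m_1+1}(A_k)+o(1).
\]
The left-hand side tends to $0$, and $|\theta_k-1|\geq\frac12$ for large $k$. Hence $\lambda_{m_1+1}(A)=0$.

On the other hand, for $k\geq k_0$ the factor $\theta_k$ does not act on $\lambda_1(A_k),\dots,\lambda_{m_1}(A_k)$. So, by c), at least $m_1$ eigenvalues of $A_{k+1}$ are greater than or equal to $e^{-\delta_k}\lambda_{m_1}(A_k)$. This means that $\lambda_{m_1}(A_{k+1})\geq e^{-\delta_k}\lambda_{m_1}(A_k)$, and therefore
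\[
\lambda_{m_1}(A)\geq e^{-2}\lambda_{m_1}(A_{k_0})>0 .
\]
As $A$ is positive semidefinite, its rank is $m_1$.
\end{proof}

It remains to iterate the first lemma and apply the second one twice.

\begin{proof}[Proof of Theorem \ref{th: main}]
Let $f_0=\id$ and $\cP_{-1}=\{\Om\}$. Given $f_k\in\cD$ and $\cP_{k-1}$, apply Lemma \ref{le: step} with $\delta=2^{-k}\min\{1,\ve/2\}$ to obtain $f_{k+1}\in\cD$ and $\cP_k$. Put $g_k=f_k^{-1}$.

By part 4) of that lemma, $f_k$ and $g_k$ converge uniformly on $\R^n$ to continuous maps $f$ and $g$ with $\|f-\id\|_{C^\alpha}<\ve$ and $\|g-\id\|_{C^\alpha}<\ve$. Passing to the limit in $f_k\circ g_k=g_k\circ f_k=\id$, we see that $f$ is a homeomorphism of $\R^n$ with inverse $g$. It is the identity outside $\Om$, so $f(\Om)=\Om$. This proves i) and ii).

Write $f_k=\id+\nabla w_k$ with $w_k\in C_c^\infty(\Om)$. Since $\nabla w_k$ converges uniformly and $\Om$ is bounded, $w_k$ converges in $C^1(\R^n)$. Thus the convex functions $\frac12|x|^2+w_k(x)$ converge to a convex function $u\in C^1(\R^n)$ with $\nabla u=f$.

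By part 1), Lemma \ref{le: limit} applies to the sequence $(f_k)$. Hence $f_k\to f$ in $W^{1,1}(\Om,\R^n)$, the rank of $Df$ is $m_1$ a.e.\ in $\Om$, and \eqref{eq: maximal} gives the first estimate in iv).

By part 2), the partition $f_{k+1}(\cP_{k+1})$ refines $f_{k+1}(\cP_k)=f_k(\cP_k)$. So, by part 3), Lemma \ref{le: limit} also applies to the sequence $(g_k)$ and the partitions $f_k(\cP_k)$, with $m_1$ and $m_2$ interchanged. This interchange turns $p$ into $q$. Hence $f^{-1}\in W^{1,1}(\Om,\R^n)$, the rank of $Df^{-1}$ is $m_2$ a.e.\ in $\Om$, and the second estimate in iv) holds.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AsFaSz08}
{\sc K.~Astala, D.~Faraco and L.~Sz\'ekelyhidi, Jr.}, {\em Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 7 (2008), pp.~1--50.

\bibitem{BaOs13}
{\sc R.~Ba\~nuelos and A.~Os\c{e}kowski}, {\em On Astala's theorem for martingales and Fourier multipliers}, arXiv:1306.3659.

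\bibitem{BoSzVo13}
{\sc N.~Boros, L.~Sz\'ekelyhidi, Jr. and A.~Volberg}, {\em Laminates meet Burkholder functions}, J. Math. Pures Appl., 100 (2013), pp.~687--700.

\bibitem{BKMSV26}
{\sc I.~Buchowiec, P.~Kamthorntaksina, K.~Mazowiecka, A.~Schikorra and A.~Vincent}, {\em A remark on staircase laminates in restricted sets}, arXiv:2602.16407.

\bibitem{Cassese25}
{\sc G.~Cassese}, {\em Martingales, laminates and minimal Korn inequalities}, arXiv:2512.02784.

\bibitem{Cerny15}
{\sc R.~\v{C}ern\'y}, {\em Bi-Sobolev homeomorphism with zero minors almost everywhere}, Adv. Calc. Var., 8 (2015), pp.~1--30.

\bibitem{Dacorogna08}
{\sc B.~Dacorogna}, {\em Direct Methods in the Calculus of Variations}, 2nd ed., Springer, New York, 2008.

\bibitem{DoHeSc14}
{\sc L.~D'Onofrio, S.~Hencl and R.~Schiattarella}, {\em Bi-Sobolev homeomorphism with zero Jacobian almost everywhere}, Calc. Var. Partial Differential Equations, 51 (2014), pp.~139--170.

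\bibitem{Faraco03}
{\sc D.~Faraco}, {\em Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 20 (2003), pp.~889--909.

\bibitem{FaMoOl16}
{\sc D.~Faraco, C.~Mora-Corral and M.~Oliva}, {\em Sobolev homeomorphisms with gradients of low rank via laminates}, Adv. Calc. Var., 11 (2018), pp.~111--138; arXiv:1603.04047.

\bibitem{Hencl11}
{\sc S.~Hencl}, {\em Sobolev homeomorphism with zero Jacobian almost everywhere}, J. Math. Pures Appl., 95 (2011), pp.~444--458.

\bibitem{KMSX24}
{\sc B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi, Jr. and X.~Xie}, {\em Rigidity of Euclidean product structure: breakdown for low Sobolev exponents}, arXiv:2403.20265.

\bibitem{LiMa16}
{\sc Z.~Liu and J.~Mal\'y}, {\em A strictly convex Sobolev function with null Hessian minors}, Calc. Var. Partial Differential Equations, 55 (2016).

\bibitem{MuSv03}
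{\sc S.~M\"uller and V.~\v{S}ver\'ak}, {\em Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2), 157 (2003), pp.~715--742.

\bibitem{Oliva16}
{\sc M.~Oliva}, {\em Bi-Sobolev homeomorphisms $f$ with $Df$ and $Df^{-1}$ of low rank using laminates}, Calc. Var. Partial Differential Equations, 55 (2016); arXiv:1607.02972, whose numbering we follow.

\bibitem{Williams91}
{\sc D.~Williams}, {\em Probability with Martingales}, Cambridge University Press, Cambridge, 1991.

\end{thebibliography}
}

\end{document}
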